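# One supermartingale for the volume of a union of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Bal, Basu, Chakraborty, Chanda and Sarkar introduced Alpona, a one-pass algorithm that estimates the volume of a union of convex bodies from approximate volumes and tail-controlled samplers. We give a one-page proof of their main theorem. If $p$ is the current sampling rate, the product of a factor $1+z/p$ over the sample points is, after normalisation, a supermartingale. One inequality that follows from this keeps $p$ from getting small and bounds both tails of the output. The printed theorem omits a normalisation of the initial rate and is false without one. We supply it at no cost in oracle calls and show that it is necessary.

## 1. The theorem

Fix $0<\varepsilon,\delta<1$ and measurable sets $K_1,\dots,K_M\subset\mathbb R^n$ of finite positive volumes $v_1,\dots,v_M$. Let $V$ be the volume of their union, and let $\pi_i$ be the uniform distribution on $K_i$. Let $\tau$ be any number with $\sum_i v_i\le\tau V$. The value $\tau=M$ always works and is the one used in the main theorem of [1]. Put
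$$\eta=\frac{\varepsilon}{32},\qquad \beta=\frac{\varepsilon}{32\tau}.$$

Besides membership tests, we have the two oracles of [1]. Each call uses fresh randomness.

- **Volume oracle.** It returns $w_i$ such that $|w_i-v_i|\le \varepsilon v_i/32$ with probability at least $1-\delta/(4M)$.
- **Tail-controlled sampler.** It returns a point of $K_i$ with law $D_i\ll\pi_i$. The exceptional set $E_i=\{|dD_i/d\pi_i-1|>\eta\}$ satisfies $\pi_i(E_i)\le\beta$ and $D_i(E_i)\le2\beta$.

**Alpona**, with threshold $T$ and initial rate $p_0>0$, starts with an empty multiset $X$ and $p=p_0$. In round $i=1,\dots,M$ it does the following.

1. **Delete** all points of $X$ that lie in $K_i$.
2. **Insert** $N\sim\operatorname{Poisson}(pw_i)$ independent samples from $D_i$.
3. While $|X|>T$, **halve**: discard each point independently with probability $1/2$, and replace $p$ by $p/2$.

At the end it returns $|X|/p$.

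As in [1], the implementation only counts the new points during step 3. It calls the sampler afterwards, once for each survivor. Step 3 never looks at locations, so this delay does not change any distribution.

**Theorem 1.** *Let $Q=12\varepsilon^{-2}\ln(4/\delta)$, and suppose that*
$$T\ge 5Q+2\ln(4M/\delta)\qquad\text{and}\qquad p_0V\ge Q .$$
*Then, with probability at least $1-\delta$, Alpona returns a number between $(1-\varepsilon)V$ and $(1+\varepsilon)V$. It makes $M$ volume calls, at most $MT$ sampler calls and at most $MT$ membership tests, and it stores at most $T$ points.*

In [1], each $K_i$ is an $(r,R)$-fat convex body: it contains a ball of radius $r$ and lies in a ball of radius $R$. Both radii are inputs. Write $\kappa_n$ for the volume of the unit ball.

**Corollary 2 (the main theorem of [1, §5], normalised).** *Take the threshold $T=\lceil576\varepsilon^{-2}\log(16M/\delta)\rceil$ of [1] and any $p_0\ge Q/(\kappa_nr^n)$. For every collection of $M$ $(r,R)$-fat convex bodies, Alpona returns a $(1\pm\varepsilon)$-approximation of $V$ with probability at least $1-\delta$. It uses $M$ volume calls and $O(M\varepsilon^{-2}\log(2M/\delta))$ sampler calls.*

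This follows because $V\ge\kappa_nr^n$ and $T\ge62\varepsilon^{-2}\ln(4M/\delta)\ge5Q+2\ln(4M/\delta)$.

**The normalisation.** The pseudocode in [1] sets $p_0=1$, and the theorem there assumes nothing about scale. Read literally, that statement is false. With $p_0=1$ the output is an integer, so it is always wrong when $V\le1/2$.

Corollary 2 covers the printed algorithm on every input once the unit of length is chosen so that $\kappa_nr^n\ge Q$. This choice does not affect $R/r$, the oracle guarantees or the bounds on calls. Without rescaling, Theorem 1 covers the printed algorithm whenever $V\ge Q$. Section 4 shows that this range is best possible up to a constant factor for small $\delta$.

## 2. Previous work and what is new

Karp, Luby and Madras [6] estimate the size of a union with $O(M/\varepsilon^2)$ exact oracle calls at constant confidence. Bringmann and Friedrich [3] extend this to geometric bodies with approximate oracles, under pointwise bounds on the sampling density. These algorithms revisit the sets.

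The one-pass scheme of deleting, inserting and halving is due to Meel, Vinodchandran and Chakraborty [8]. Soos et al. [9] use Poisson insertion in it. The theorem for tail-controlled samplers is due to [1].

I know of three ways in which such algorithms have been analysed.

- **The proof in [1].** This is the only previous proof for Alpona that I know. It has thirteen claims and lemmas. It couples Alpona to a second algorithm, separates good samples from bad ones, applies three Chernoff bounds, and twice sums over the possible final rates. It also describes the counts as Poisson at the random final rate. That step needs further justification, because conditioning on an adaptively chosen rate changes their law (see [2, §4.3]).
- **The all-levels argument** for exact oracles [4, 9]. One builds samples at all dyadic rates on a common probability space and identifies the algorithm's state with one of them. One then finds the law at each level, applies Chernoff bounds, and sums over levels.
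- **The functional invariant** of Karayel, Watt, Khu, Meel and Tan [5]. They simplify the analysis of the distinct-elements algorithm of [4] by bounding expectations of products inductively and then applying the Cramér–Chernoff method. Their theorem concerns streams of single elements and does not cover Alpona.

I take from [5] the idea of following a product through the run. Assigning each point to the last set containing it is standard and is also used in [1].

**What is new** is Lemma 4 and the proof built on it. Halving preserves the mean of the factor $1+z/p$, and Poisson insertion cancels the $p$ in its denominator. This gives a linear inequality that holds at the algorithm's actual random rate. Three choices of $z$ then prove the theorem.

The proof has no second algorithm, no coupling of levels and no sum over rates. It does not separate good and bad samples, and it never needs the law of $X$ or a Poisson tail bound.

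It also gives more than [1] states.

- It allows $T=O(\varepsilon^{-2}\log(2/\delta)+\log M)$, as was known for exact oracles [9].
- It includes the bounded-frequency theorem of [1, §7]. If no point lies in more than $\tau$ bodies, then $\sum_i v_i\le\tau V$.
- It uses the sampler only through inequality (1) below. Hence total variation error $\varepsilon/(16M)$ suffices, whereas the conversion in [1] asks for error of order $\varepsilon^2/M$.

## 3. Proof of Theorem 1

We use two elementary facts.

- If $N\sim\operatorname{Poisson}(\mu)$, then $\mathbb E(1+s)^N=e^{\mu s}$ for all real $s$.
- **Ville's inequality** [10]. A nonnegative supermartingale with initial value at most $1$ ever exceeds $1/\gamma$ with probability at most $\gamma$. To prove this, stop it when it first exceeds $1/\gamma$, apply Markov's inequality at time $t$, and let $t\to\infty$.

The resource bounds hold because every round ends with $|X|\le T$.

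With probability at least $1-\delta/4$, all the $w_i$ are accurate. They are independent of the remaining randomness, so we condition on accurate values from now on.

For a given $m\le M$, define
$$A_i=K_i\setminus(K_{i+1}\cup\dots\cup K_m),\qquad a_i=D_i(A_i),\qquad \Lambda_m=\sum_{i\le m}w_ia_i .$$
The sets $A_1,\dots,A_m$ partition $K_1\cup\dots\cup K_m$. Call the volume of this union $V_m$.

**Lemma 3.** *For every $m\le M$, we have $|\Lambda_m-V_m|\le\varepsilon V/4$.*

*Proof.* Splitting a measurable $A\subseteq K_i$ into $A\setminus E_i$ and $A\cap E_i$ gives
$$|D_i(A)-\pi_i(A)|\le\eta\,\pi_i(A)+2\beta. \tag{1}$$
Take $A=A_i$, multiply by $v_i$ and sum:
$$\Big|\sum_{i\le m}v_ia_i-V_m\Big|\le(\eta+2\beta\tau)V=\frac{3\varepsilon V}{32}.$$
In particular $\sum v_ia_i\le2V$. So replacing each $v_i$ by $w_i$ changes this sum by at most $2\varepsilon V/32$. ∎

A *test* is an evaluation of the condition $|X|>T$ in step 3, including the one that ends the loop.

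**Lemma 4.** *Fix $m\le M$, $z\in\mathbb R$ and $\gamma\in(0,1)$. With probability at least $1-\gamma$, at every test in round $m$ at which $p+z>0$,*
$$\frac{z\,|X|}{p+z}\le z\Lambda_m+\ln\frac1\gamma. \tag{2}$$

*Proof.* Follow the first $m$ rounds one operation at a time. *Mark* a point drawn in round $i$ if it lies in $A_i$. Let $S$ be the current number of marked points in $X$. Let $\lambda$ be the sum of $w_ia_i$ over the insertion steps performed so far. Put
$$W=(1+z/p)^{S}\,e^{-z\lambda}\quad\text{if }p+z>0,\qquad W=0\quad\text{otherwise}.$$
Since $p$ never increases, $W$ stays zero once it is zero. While $W>0$, the operations act as follows, conditionally on the past.

- **Deletion** removes no marked point, by the definition of the $A_i$. So $W$ is unchanged.
- **Insertion** in round $i$ adds $N$ points, each marked independently with probability $a_i$. So $W$ is multiplied by a factor with mean
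$$e^{-zw_ia_i}\,\mathbb E(1+za_i/p)^N=e^{-zw_ia_i}\,e^{pw_i\cdot za_i/p}=1 .$$
- **Halving** sets $W$ to zero if $p/2+z\le0$. Otherwise it replaces each of the $S$ factors $1+z/p$, independently, by $1$ or $1+2z/p$ with equal probability. This preserves the mean.

Thus $W$ is a nonnegative supermartingale with initial value at most $1$. With probability at least $1-\gamma$, it never exceeds $1/\gamma$.

At a test in round $m$, every unmarked point has been removed, so $S=|X|$ and $\lambda=\Lambda_m$. Take logarithms in $W\le1/\gamma$ and use $\ln(1+z/p)\ge z/(p+z)$, which is the inequality $\ln y\ge1-1/y$. ∎

**Completing the proof.** Put $q=Q/V$ and $\theta=\varepsilon q/3$. Then $p_0\ge q$ and $\ln(4/\delta)=\theta\varepsilon V/4$. Apply Lemma 4

- with $z=2q$ and $\gamma=\delta/(4M)$, for each $m\le M$;
- with $z=\theta$ and with $z=-\theta$, for $m=M$ and $\gamma=\delta/4$.

With probability at least $1-3\delta/4$, all the conclusions hold. Suppose they do.

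If $p\le2q$ at some test, then (2) and Lemma 3 give
$$\frac{|X|}2\le\frac{2q|X|}{p+2q}\le2q\cdot\frac54V+\ln\frac{4M}\delta\le\frac T2 ,$$
so no halving follows. Hence $p\ge q$ throughout the run.

At the final test, therefore, $u=\theta/p\le\varepsilon/3$, and in particular $p-\theta>0$. Inequality (2) for $z=-\theta$ and $z=\theta$ now reads
$$(1-u)\Big(\Lambda_M-\frac{\varepsilon V}4\Big)\le\frac{|X|}p\le(1+u)\Big(\Lambda_M+\frac{\varepsilon V}4\Big).$$
By Lemma 3, the left side is at least $(1-\varepsilon/3)(1-\varepsilon/2)V\ge(1-\varepsilon)V$. The right side is at most $(1+\varepsilon/3)(1+\varepsilon/2)V\le(1+\varepsilon)V$.

Including the volume calls, the failure probability is at most $\delta$. ∎

## 4. The normalisation is necessary

**Proposition 5.** *Run Alpona with $p_0=1$ and exact oracles on one body of volume $V\le T$. It fails with probability at least $\frac12\exp\big(-(\varepsilon\sqrt V+2)^2\big)$.*

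*Proof.* The count $N$ has law $P=\operatorname{Poisson}(V)$. On the event $F=\{N<(1-\varepsilon)V\}$ there is no halving, and the output $N$ is wrong.

Let $P'=\operatorname{Poisson}(\mu)$ with $\mu=\max\{0,(1-\varepsilon)V-2\sqrt V\}$. Then $P'(F)\ge3/4$, trivially if $\mu=0$ and by Chebyshev's inequality otherwise. By Cauchy–Schwarz,
$$\frac9{16}\le P(F)\sum_{k\ge0}\frac{P'(k)^2}{P(k)}=P(F)\,e^{(V-\mu)^2/V}\le P(F)\,e^{(\varepsilon\sqrt V+2)^2}. \qquad ∎$$

So, as $\delta\to0$, the printed algorithm needs $V\ge(1-o(1))\,\varepsilon^{-2}\ln(1/\delta)$. This matches the hypothesis $V\ge Q$ up to a constant factor.

## Appendix. A short proof of the hit-and-run walk length

Nothing above depends on this appendix.

In [1] the sampler is implemented by hit-and-run on an $(r,R)$-fat convex body $K\subset\mathbb R^n$, $n\ge2$, started at a point $x_0$ at distance $d>0$ from the boundary. For $\tau=M$, it is shown there that
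$$O\!\Big(n^2\frac{R^2}{r^2}\Big[n\ln\frac{5R}d+\ln\frac M\varepsilon\Big]\Big) \tag{3}$$
steps suffice. The passage from a point start to a spread-out distribution uses Riesz potentials and Gamma-function estimates. A monotonicity argument can replace them.

Let $\pi$ be uniform on $K$. We use two results from Lovász and Vempala [7].

- The walk preserves $\pi$ and has transition density $2/(n\kappa_n\ell(x,y)|x-y|^{n-1})$, where $\ell(x,y)$ is the length of the chord through $x$ and $y$.
- From an initial law bounded by $H\pi$, it is within total variation distance $\xi\le1/2$ of $\pi$ after $O(n^2(R/r)^2\ln(H/\xi))$ steps.

**Lemma 6.** *After $k\ge1$ steps from $x_0$, the law of the walk is the sum of a measure bounded by $(5R/d)^n\pi$ and a measure of mass at most $2^{-k}$.*

*Proof.* Take $x_0=0$, and let $U$ be the ball of radius $d/5$ about $0$. Chords through a point $x\in U$ have length at least $8d/5$. So the transition density from $x$ to $y$ is at most $g(y-x)$, where
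$$g(y)=\frac{5\,|y|^{1-n}}{4n\kappa_nd},\qquad\int_{|y|\le2d/5}g=\frac12 .$$
Put $g_1=g$ and $g_{j+1}=g*(g_j\mathbf 1_U)$. By induction:

1. $g_j$ bounds the density of the $j$th point, restricted to the event that all earlier points lie in $U$.
2. $\int_Ug_j\le2^{-j}$, since $U$ has diameter $2d/5$.
3. $g_j(y)$ is a nonincreasing function of $|y|$.

For the last claim, write both factors of the convolution as positive mixtures of indicators of centred balls. The overlap of two balls does not increase as their centres move apart.

Claims 2 and 3 give $g_j\le2^{-j}/\operatorname{vol}U$ outside $U$. So the part of the law that first leaves $U$ at step $j$ has density at most $2^{-j}/\operatorname{vol}U$. This bound persists at later steps because $\pi$ is stationary.

Summing over $j\le k$ gives density at most $1/\operatorname{vol}U\le(5R/d)^n/\operatorname{vol}K$. The part that has not left $U$ has mass at most $\int_Ug_k\le2^{-k}$. ∎

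Now take $\xi=\eta\beta/4$ and $k=\lceil\log_2(1/\xi)\rceil$. After normalisation, the first measure in Lemma 6 is bounded by $2(5R/d)^n\pi$. Hence, after (3) steps, the law $D$ of the walk is within total variation distance $2\xi$ of $\pi$. That is,
$$\int|dD/d\pi-1|\,d\pi\le\eta\beta .$$
For the exceptional set $E$, Markov's inequality gives $\pi(E)\le\beta$. Then $D(E)\le\beta+2\xi\le2\beta$, which is the required tail control.

This argument proves the walk length (3). It does not reprove the separate $\chi^2$ estimate of [1].
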